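\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fH}{\mathfrak{H}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of $L_{p,q}$-solvability]{A short proof of
$L_{p,q}$-solvability for parabolic equations with unbounded lower-order
coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kim, Ryu, and Woo on divergence form
parabolic equations with lower-order coefficients in mixed Lebesgue spaces.
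The equation is reduced to inverting one operator, which turns out to be a
finite product of operators close to the identity. The Dirichlet and conormal
problems are treated together, and no solvability is assumed for the conjugate
exponents. We also show that the range originally stated for the zeroth-order
coefficient is too large, correct it, and give a short proof of the underlying
embedding theorem.
\end{abstract}

\maketitle

\section{Introduction}

The $L_p$-theory of the equation
\begin{equation}\label{eq}
\cP u:=-u_t+D_i(a^{ij}D_ju+a^iu)+b^iD_iu+cu=D_ig_i+f
\end{equation}
is well developed for bounded $a^i$, $b^i$, and $c$, even when the leading
coefficients and the domain are rough; see \cite{DK,Kr}. For unbounded
lower-order coefficients, the classical result is the $L_2$-theory of
\cite[Chapter III]{LSU}. Kim, Ryu, and Woo \cite{KRW} extended it to mixed
norms. They showed that $L_{p,q}$-solvability passes from the principal part to
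the full operator, up to the scaling-critical summability of $a^i$, $b^i$, $c$,
and $f$, on any domain that admits a parabolic Sobolev embedding.

Their proof begins with a duality estimate on each cylinder
$(t_1,t_2)\times\Omega$, for which an adjoint problem is assumed to be solvable.
After a case-by-case choice of exponents, an a priori estimate is proved for a
short time. It is carried to later times by repeatedly reflecting the solution
and the coefficients, and existence then comes from the method of continuity.
Among later works, Auscher and Egert \cite{AE} give a variational treatment for
$p=q=2$. Theewis and Veraar \cite{TV} study critical perturbations of maximal
regularity in Banach spaces, gluing local solutions through trace spaces. In a
H\"older setting, Hara \cite{Ha} uses a Neumann series on short intervals and
then continues the solution in time.

In the proof below the equation is never restarted. We take as the unknown the
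right-hand side $F$ of the equation for the principal part, so that \eqref{eq}
becomes $(I+A)F=F_0$ in a product of Lebesgue spaces. Unlike $u$, elements of
such a space can be multiplied by characteristic functions of time intervals.
This splits $A$ into $A_1+\dots+A_n$ with $\|A_j\|\le1/2$ and $A_iA_j=0$ for
$i<j$. Therefore
\begin{equation}\label{factor}
I+A=(I+A_1)(I+A_2)\cdots(I+A_n),
\end{equation}
which gives existence, uniqueness, and the estimate at once. We need no
reflection, traces, induction over intervals, or method of continuity. The
duality step is also shorter: the adjoint solution is supplied by the Riesz
representation theorem, and only its equation in the interior is used. This
removes the assumption on the conjugate exponents and makes the boundary
condition irrelevant to the argument.

The use of H\"older's inequality, an embedding, and duality is taken from
\cite{KRW}. Dividing the time interval according to the size of the coefficients
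goes back to \cite{LSU}, and \eqref{factor} is the familiar factorization of a
triangular matrix into elementary ones. As in \cite{TV}, our constant depends on
the lower-order coefficients only through their norms.

We obtain the main theorems of \cite{KRW} in every case reached by the original
proof. Our statements differ from the printed ones in three respects. (All
references to \cite{KRW} are to the arXiv version.)
\begin{enumerate}[(1)]
\item \emph{The range for $c$.} As printed, \cite[Theorem 2.9]{KRW} is false for
some exponents allowed by its Condition 2.3.3; see Section \ref{counter}. We use
a corrected range, which is exactly the set of exponents for which the splitting
required in \cite{KRW} exists. Some borderline pairs outside this range are
neither proved nor disproved here.
\item \emph{The uniqueness class.} For $u\in W^{1,0}_{p,q}$ the products $a^iu$
and $cu$ need not be locally integrable. The a priori estimate in
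\cite[Section 3]{KRW}, and with it uniqueness, is proved under the additional
requirement that $u$ belong to a space $\fH$. We put this requirement, in a
slightly weaker form, into the statement. Uniqueness among all functions whose
products happen to be locally integrable is proved neither there nor here.
\item \emph{Shorter cylinders.} We understand the uniqueness assumed for the
principal part to hold on cylinders of any height $\tau\le T$. The original
proof uses this as well; see Remark \ref{compare}.
\end{enumerate}

Section \ref{results} contains the assumptions and the main results, and Section
\ref{proof} their proof. The counterexamples are in Section \ref{counter}. In
the Appendix (Section \ref{appendix}) we verify the embedding for a class of
domains that includes Reifenberg flat ones. Section \ref{proof} does not depend
on the last two sections, and no result of \cite{KRW} is used in the proofs.

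\section{Assumptions and main results}\label{results}

Let $\Omega\subset\mr^d$ be a domain, $0<T<\infty$, and
$\Omega_T=(0,T)\times\Omega$. Function spaces are taken over $\Omega_T$ unless
another set is shown. We write $L_{p,q}=L_q((0,T);L_p(\Omega))$ and denote its
norm by $\|\cdot\|_{p,q}$. The space $W^{1,0}_{p,q}$ has the norm
$\|u\|_{p,q}+\|Du\|_{p,q}$. The space $\cH^1_{p,q}$ consists of those
$u\in W^{1,0}_{p,q}$ with $u_t=D_ig_i+f$ for some $g_i,f\in L_{p,q}$, and its
norm is $\|u\|_{W^{1,0}_{p,q}}+\inf(\|g\|_{p,q}+\|f\|_{p,q})$. The closures of
$C_0^\infty([0,T]\times\Omega)$ in these two spaces are
$\mathring W^{1,0}_{p,q}$ and $\mathring{\cH}^1_{p,q}$.

A prime on an exponent denotes its H\"older conjugate. We set
\[
[p,q]=(d/p,\,2/q)\in\mr^2,\qquad s(p,q)=d/p+2/q,
\]
so that the points $[p,q]$ add in H\"older's inequality. For $1<p,q<\infty$, let
$\Gamma(p,q)$ be the polygon
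\[
\{(\xi,\eta):\ 0\le\xi\le d/p,\ \ 0\le\eta\le2/q,\ \ \xi+\eta\le1\}
\]
with the following \emph{excluded points} removed: $(1-2/q,\,2/q)$, and also
$(1,0)$ if $p=d\ge2$. We abbreviate $\Gamma=\Gamma(p,q)$ and
$\Gamma'=\Gamma(p',q')$.

\subsection{Assumption on the domain}

The following is \cite[Assumption 2.1]{KRW}.

\begin{assumption}[$\Omega$]\label{dom}
Let $1\le p\le p_0\le\infty$ and $1\le q\le q_0\le\infty$. Whenever
$u\in W^{1,0}_{p,q}$ and $u_t=D_ig_i+\sum_{k=1}^mf_k$ as distributions in
$\Omega_T$, the inequality
\begin{equation}\label{emb}
\|u\|_{p_0,q_0}\le C\Big(\|u\|_{W^{1,0}_{p,q}}+\|g\|_{p,q}
+\sum_{k=1}^m\|f_k\|_{p_k,q_k}\Big)
\end{equation}
holds, with $C$ independent of $u$, $g$, and $f_k$, in each of two cases.
\begin{enumerate}[(i)]
\item $q_0=q$ and $d/p\le1+d/p_0$, where $(p,p_0)\ne(d,\infty)$ if $d\ge2$.
\item $q_0>q$ and $s(p,q)\le1+s(p_0,q_0)$, with equality only if
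$1<q<q_0<\infty$. Moreover, $p_k\in[1,p_0]$, $q_k\in[1,q_0]$, and
$s(p_k,q_k)\le2+s(p_0,q_0)$, with equality only if $1<q_k<q_0<\infty$ or
$(q_k,q_0)=(1,\infty)$.
\end{enumerate}
\end{assumption}

From now until the Appendix, $1<p,q<\infty$. We use only the following special
case, for $(p,q)$ and for $(p',q')$:
\begin{equation}\label{E}
\text{\eqref{emb} holds if}\quad [p,q]-[p_0,q_0]\in\Gamma
\quad\text{and}\quad [p_k,q_k]-[p,q]\in\Gamma'\ \text{ for all }k.
\end{equation}
Indeed, for $q_0=q$ this is (i). For $q_0>q$, both $s(p,q)-s(p_0,q_0)$ and
$s(p_k,q_k)-s(p,q)$ are at most $1$. The first equals $1$ only if $q_0<\infty$,
and the second only if $q_k>1$. Hence (ii) applies.

\subsection{Assumptions on the non-homogeneous terms}

We call $(p_1,q_1)$ \emph{admissible} if $[p_1,q_1]-[p,q]\in\Gamma'$. Written
out, this is the condition of \cite[Section 2.2]{KRW}:
\[
p_1\in[1,p],\qquad q_1\in[1,q],\qquad s(p_1,q_1)\le1+s(p,q),
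\]
with $q_1>1$ in the case of equality, and $(p_1,q_1)\ne(1,q)$ if $p'=d\ge2$.

Let $\fH$ be the set of $u\in W^{1,0}_{p,q}$ such that
$u_t=D_ig_i+\sum_kf_k$ in $\Omega_T$ for some $g_i\in L_{p,q}$ and finitely many
$f_k\in L_{p_k,q_k}$ with admissible $(p_k,q_k)$. It contains the space $\fH$ of
\cite{KRW}, in which three admissible pairs are fixed in advance.

\subsection{Assumptions on the coefficients}\label{coef}

The $a^{ij}$ are measurable, with $|a^{ij}|\le\delta^{-1}$ and
$a^{ij}\xi_i\xi_j\ge\delta|\xi|^2$ for all $\xi\in\mr^d$. We assume
\[
a=(a^i)\in L_{\ell_1,r_1},\qquad b=(b^i)\in L_{\ell_2,r_2},\qquad
c\in L_{\ell_3,r_3},
\]
where $\ell_k\in[1,\infty]$ and $r_k\in[1,\infty)$. The conditions on $a$ and
$b$ are those of \cite{KRW}, which in our notation read
\[
[\ell_1,r_1]\in\Gamma,\qquad [\ell_2,r_2]\in\Gamma'.
\]
For $c$, put $(\lambda,\mu)=[\ell_3,r_3]$ and
$\sigma=\min\{s(p,q),s(p',q')\}$. We require
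\begin{gather}
\lambda\le1+\min\Big\{\frac dp,\frac d{p'}\Big\},\qquad
\mu\le1+\min\Big\{\frac2q,\frac2{q'}\Big\},\qquad
\lambda+\mu\le1+\min\{1,\sigma\},\label{c1}\\
\mu<1+\min\Big\{\frac2q,\frac2{q'}\Big\}\quad\text{and}\quad\sigma>1
\qquad\text{if }\ \lambda+\mu=2.\label{c2}
\end{gather}

\begin{remark}\label{range}
By Lemma \ref{split} below, \eqref{c1}--\eqref{c2} say precisely that
$[\ell_3,r_3]\in\Gamma+\Gamma'$. The proof in \cite[Section 3]{KRW} rests on
such a splitting, the first summand being $(d/\alpha,0)$ or $(d/\alpha,2/\beta)$
in the notation used there. So we cover every pair to which that proof applies.

This includes all of \cite[Condition 2.3.2]{KRW}. That condition gives
$\lambda\le1+d/p'$, $\mu\le\min\{1,2/q'\}$, and
$\lambda+\mu\le1+\min\{1,d/p\}$, which imply \eqref{c1}. Then \eqref{c2} can
fail only if $\lambda+\mu=2$ and $s(p',q')=1$. This forces $\mu=2/q'<1$, a case
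in which the condition demands $\lambda+\mu<2$. In contrast,
\cite[Condition 2.3.3]{KRW} lacks the bounds $\lambda\le1+d/p'$ and
$\mu\le1+2/q'$ and does not imply \eqref{c2}.
\end{remark}

\subsection{The Dirichlet boundary value problem}

We call $u\in\mathring W^{1,0}_{p,q}$ a solution of \eqref{eq} with zero initial
and Dirichlet data if
\begin{multline}\label{weak}
\int_{\Omega_T}\big(u\varphi_t-(a^{ij}D_ju+a^iu)D_i\varphi
+(b^iD_iu+cu)\varphi\big)\,dx\,dt\\
=\int_{\Omega_T}(f\varphi-g_iD_i\varphi)\,dx\,dt
\end{multline}
for all $\varphi\in C_0^\infty([0,T)\times\Omega)$. For $u\in\fH$ the integrals
converge, as \eqref{incl} and \eqref{holder} below show. Let
$\cP_0u=-u_t+D_i(a^{ij}D_ju)$.

\begin{assumption}[$p,q$]\label{solv}
For all $g_i,f\in L_{p,q}$, the equation $\cP_0u=D_ig_i+f$ has a solution with
\[
\|u\|_{W^{1,0}_{p,q}}\le K(\|g\|_{p,q}+\|f\|_{p,q}).
\]
For $0<\tau\le T$, the only solution of $\cP_0u=0$ in $\Omega_\tau$ is $u=0$.
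\end{assumption}

\begin{remark}\label{compare}
This follows from the $(p,q)$ half of \cite[Assumption 2.6]{KRW}, read for every
height of the cylinder. Uniqueness is stated there in $\mathring{\cH}^1_{p,q}$,
but any solution of $\cP_0u=0$ lies in that space. To see this, extend $u$ by
zero to $t<0$ and mollify in $t$ using past times only. The mollifications
converge to $u$ in $\cH^1_{p,q}(\Omega_\tau)$ and belong to
$C^1([0,\tau];\mathring W^1_p(\Omega))$, in which
$C_0^\infty([0,\tau]\times\Omega)$ is dense.

Uniqueness for $\tau<T$ is needed in \cite{KRW} too. It is the case of zero data
in Lemma 3.1 there, where it enters through an unspecified extension in time. It
is likewise built into the definition of maximal regularity in
\cite[Definition 2.1]{TV}.
\end{remark}

\begin{theorem}\label{dirichlet}
Suppose that Assumptions \ref{dom} and \ref{solv} hold and that the coefficients
are as in Section \ref{coef}. Let $g_i\in L_{p,q}$ and $f\in L_{p_1,q_1}$, where
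$(p_1,q_1)$ is admissible. Then \eqref{eq} with zero initial and Dirichlet data
has a unique solution $u\in\mathring W^{1,0}_{p,q}\cap\fH$, and
\begin{equation}\label{est}
\|u\|_{W^{1,0}_{p,q}}\le Ne^{N\Theta}\big(\|g\|_{p,q}+\|f\|_{p_1,q_1}\big).
\end{equation}
Here
$\Theta=\|a\|_{\ell_1,r_1}^{r_1}+\|b\|_{\ell_2,r_2}^{r_2}+\|c\|_{\ell_3,r_3}^{r_3}$,
and $N$ depends only on $d$, $\delta$, $K$, the exponents, and finitely many of
the constants $C$ in \eqref{emb}.
\end{theorem}

\subsection{The conormal derivative boundary value problem}

A solution with zero initial data and the boundary condition
$\nu^i(a^{ij}D_ju+a^iu)=\nu^ig_i$, where $\nu$ is the outward normal, is a
function $u\in W^{1,0}_{p,q}$ satisfying \eqref{weak} for all smooth $\varphi$
with compact support in $[0,T)\times\overline\Omega$.

\begin{theorem}\label{conormal}
Take the hypotheses of Theorem \ref{dirichlet}, with Assumption \ref{solv}
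understood for the conormal problem. Then the conormal problem for \eqref{eq}
with zero initial data has a unique solution $u\in W^{1,0}_{p,q}\cap\fH$, and
\eqref{est} holds.
\end{theorem}

\section{Proof of Theorems \ref{dirichlet} and \ref{conormal}}\label{proof}

Let $\cW=\mathring W^{1,0}_{p,q}$ in the Dirichlet case and $\cW=W^{1,0}_{p,q}$
in the conormal case. We first treat the principal part.

\begin{lemma}\label{principal}
Let Assumptions \ref{dom} and \ref{solv} hold. Let $g_i\in L_{p,q}$ and
$f_k\in L_{p_k,q_k}$, $k=1,\dots,m$, with admissible $(p_k,q_k)$. Then
$\cP_0u=D_ig_i+\sum_kf_k$ has a unique solution $u\in\cW$, and
\begin{equation}\label{est0}
\|u\|_{\cW}\le N(d,\delta,K,C)\Big(\|g\|_{p,q}+\sum_k\|f_k\|_{p_k,q_k}\Big).
\end{equation}
If $g$ and all $f_k$ vanish in $\Omega_\tau$, then so does $u$.
\end{lemma}

\begin{proof}
Uniqueness and the last assertion are contained in Assumption \ref{solv}. For
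$g_i,f\in L_{p,q}$, let $S_0(g,f)$ be the solution given by that assumption. Fix
$\psi$ and $\Psi=(\Psi_1,\dots,\Psi_d)$ of norm at most $1$ in $L_{p',q'}$. By
the Riesz representation theorem there are $w$ and $v=(v_1,\dots,v_d)$, of norm
at most $K$ in $L_{p',q'}$, such that
\begin{equation}\label{dual}
\int_{\Omega_T}(u\psi+Du\cdot\Psi)=\int_{\Omega_T}(fw-g\cdot v)
\qquad\text{whenever } u=S_0(g,f).
\end{equation}
We make two choices of data. If $g\in C_0^\infty(\Omega_T)^d$ and $f=-D_ig_i$,
then $u=0$, so $v=Dw$. If $\varphi\in C_0^\infty(\Omega_T)$,
$g_i=a^{ij}D_j\varphi$, and $f=-\varphi_t$, then $u=\varphi$, so
\[
w_t=-D_j(a^{ij}D_iw+\Psi_j)+\psi\quad\text{in }\Omega_T.
\]
Since $[p',q']-[p_k',q_k']=[p_k,q_k]-[p,q]\in\Gamma'$ and $0\in\Gamma$, the
embedding \eqref{E} for $(p',q')$ gives $\|w\|_{p_k',q_k'}\le N$.

If all $f_k$ also belong to $L_{p,q}$, take $f=\sum_kf_k$ in \eqref{dual}.
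H\"older's inequality and the supremum over $\psi,\Psi$ yield \eqref{est0}. As
$L_{p,q}\cap L_{p_k,q_k}$ is dense in $L_{p_k,q_k}$, the general case follows by
passing to the limit.
\end{proof}

Next we split the exponents of $c$.

\begin{lemma}\label{split}
Let $0\le\lambda\le d$ and $\mu>0$. Then \eqref{c1}--\eqref{c2} hold if and only
if $(\lambda,\mu)=z+z'$ for some $z\in\Gamma$ and $z'\in\Gamma'$.
\end{lemma}

\begin{proof}
Write $(P,Q)=[p,q]$ and $(P',Q')=[p',q']$, so that $P+P'=d$ and $Q+Q'=2$. Also
write $z=(\xi,\eta)$ and $z'=(\xi',\eta')$. If a splitting exists, adding the
inequalities for $z$ and $z'$ gives \eqref{c1}. If moreover $\lambda+\mu=2$,
then $\xi+\eta=\xi'+\eta'=1$. Hence $\eta<Q$ and $\eta'<Q'$, which gives
\eqref{c2}.

Conversely, \eqref{c1} says that $\lambda+\mu\le2$ and
\[
e:=(\lambda-P)_++(\mu-Q)_+\le1,\qquad e':=(\lambda-P')_++(\mu-Q')_+\le1.
\]
Thus $\lambda<2$, and $\mu<2$ by \eqref{c2}. Let $z$ move along the segment from
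\[
z_0=\big((\lambda-P')_+,(\mu-Q')_+\big)\quad\text{to}\quad
z_1=\big(\min\{\lambda,P\},\min\{\mu,Q\}\big),
\]
and put $z'=(\lambda,\mu)-z$. Then $z\in[0,P]\times[0,Q]$ and
$z'\in[0,P']\times[0,Q']$. Along the segment $\eta$ increases strictly, and
$\xi+\eta$ increases strictly from $e'$ to $\lambda+\mu-e$. We need
$\lambda+\mu-1\le\xi+\eta\le1$, with neither $z$ nor $z'$ excluded.

If $e,e'<1$, an interior point of the segment satisfies these inequalities.
There $0<\eta<Q$ and $0<\eta'<Q'$, so neither point is excluded.

Otherwise, by symmetry, let $e=1$, and take $z=z_1$. Then
$\xi+\eta=\lambda+\mu-1\le1$. The point $z'=((\lambda-P)_+,(\mu-Q)_+)$ is not
excluded, because $\eta'<Q'$, and $\xi'<P'$ when $d\ge2$. Since $\eta>0$, the
point $z$ could be excluded only if $\lambda+\mu=2$ and $\mu\ge Q$. But then
$e=\max\{\mu-Q,\,2-P-Q\}<1$ by \eqref{c2}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{dirichlet} and \ref{conormal}]
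Write $[\ell_3,r_3]=z+z'$ as in Lemma \ref{split}, and define
\begin{align*}
[\bar p,\bar q]&=[p,q]-[\ell_1,r_1], & [\hat p,\hat q]&=[p,q]-z,\\
[p_2,q_2]&=[p,q]+[\ell_2,r_2], & [p_3,q_3]&=[p,q]+z'.
\end{align*}
The last two pairs are admissible. Equip
\[
\cX=\cW\cap L_{\bar p,\bar q}\cap L_{\hat p,\hat q},\qquad
\cY=(L_{p,q})^d\times L_{p_1,q_1}\times L_{p_2,q_2}\times L_{p_3,q_3}
\]
with the sums of the norms. For $F=(G,f_1,f_2,f_3)\in\cY$, let $u=SF$ be the
solution of $\cP_0u=D_iG_i+f_1+f_2+f_3$ from Lemma \ref{principal}. Then
$u_t=D_i(a^{ij}D_ju-G_i)-\sum_kf_k$, so \eqref{E} and \eqref{est0} give
\begin{equation}\label{incl}
S\cY\subset\cW\cap\fH\subset\cX,\qquad \|SF\|_{\cX}\le N_1\|F\|_{\cY},
\end{equation}
where $N_1=N_1(d,\delta,K,C)$. Put $Bu=(au,\,0,\,b^iD_iu,\,cu)$. If $\chi$ is
the characteristic function of a time interval, H\"older's inequality gives
\begin{equation}\label{holder}
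\|\chi Bu\|_{\cY}\le\max\big\{\|\chi a\|_{\ell_1,r_1},\|\chi b\|_{\ell_2,r_2},
\|\chi c\|_{\ell_3,r_3}\big\}\,\|u\|_{\cX}.
\end{equation}

Let $F_0=(g,f,0,0)$ and $A=BS\colon\cY\to\cY$. By \eqref{weak} and Lemma
\ref{principal}, a function $u\in\cX$ solves \eqref{eq} if and only if
$u=S(F_0-Bu)$. Thus the solutions in $\cX$ are exactly the functions
\[
u=SF\qquad\text{with}\qquad F\in\cY,\quad (I+A)F=F_0.
\]
In view of \eqref{incl}, it remains to invert $I+A$.

Since $r_1,r_2,r_3<\infty$, the function
\[
M(t)=\int_0^t\Big(\|2N_1a(\tau)\|_{L_{\ell_1}(\Omega)}^{r_1}
+\|2N_1b(\tau)\|_{L_{\ell_2}(\Omega)}^{r_2}
+\|2N_1c(\tau)\|_{L_{\ell_3}(\Omega)}^{r_3}\Big)\,d\tau
\]
is continuous. Choose $0=t_0<\dots<t_n=T$ with $M(t_j)-M(t_{j-1})\le1$ and
$n\le1+M(T)$. Let $\chi_j$ be the characteristic function of $(t_{j-1},t_j)$,
and set $A_j=\chi_jA$. Then $A=\sum_jA_j$, and $\|A_j\|\le1/2$ by \eqref{incl}
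and \eqref{holder}.

For any $F\in\cY$, the element $A_jF$ vanishes for $t<t_{j-1}$. By Lemma
\ref{principal} so does $SA_jF$, and hence so does $BSA_jF$. Therefore
$A_iA_j=0$ for $i<j$, and expanding the product shows that
\[
(I+A_1)(I+A_2)\cdots(I+A_n)=I+A.
\]
Each factor has an inverse of norm at most $2$. So $I+A$ is invertible, and the
unique solution $u=S(I+A)^{-1}F_0$ satisfies
$\|u\|_{\cX}\le N_12^{1+M(T)}\|F_0\|_{\cY}$. This proves \eqref{est}.
\end{proof}

\section{Counterexamples outside the range for $c$}\label{counter}

In this section $\Omega=\mr^d$ and $\cP u=-u_t+\Delta u+cu$. Assumption
\ref{dom} holds by Theorem \ref{embthm}, and Assumption \ref{solv} is classical
for the heat equation (see, for example, \cite{Kr}). We write $H$ for the heat
kernel and $(\ell,r)$ for $(\ell_3,r_3)$, so that $(\lambda,\mu)=[\ell,r]$.

The first result shows that both bounds missing from
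\cite[Condition 2.3.3]{KRW} are necessary. It applies, for instance, to $d=3$,
$(p,q)=(6/5,2)$, and $(\ell,r)=(12/7,16)$, which that condition allows.

\begin{proposition}\label{nonexist}
Let $\lambda+\mu\le2$, and suppose that $\lambda>1+d/p'$ or $\mu>1+2/q'$. Then
there are $c\in L_{\ell,r}$ and $g_i,f\in L_{p,q}$ for which \eqref{eq} has no
distributional solution $u\in W^{1,0}_{p,q}$ with $cu$ locally integrable.
\end{proposition}

\begin{proof}
Increasing $r$ slightly, we may assume $\lambda+\mu<2$. Let
$E\subset\Omega_T$ be a closed cube centered at $(t_*,0)$. We claim that some
$v\in\cH^1_{p,q}$ supported in $E$ is not in $L_{\ell',r'}$. Otherwise the
closed graph theorem would bound the ratio
$\|v\|_{\ell',r'}/\|v\|_{\cH^1_{p,q}}$ for all such $v$. Take nonzero smooth
$\zeta$ and $\phi$ supported near the origin, and consider
\[
\zeta(t-t_*)\phi(nx)\qquad\text{and}\qquad
\zeta(n^2(t-t_*))\phi(x)\sin(nx_1)
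\]
for large $n$. Their $\cH^1_{p,q}$ norms are $O(n^{1-d/p})$ and $O(n^{1-2/q})$;
for the second, use $n\sin(nx_1)=-D_1\cos(nx_1)$. Their $L_{\ell',r'}$ norms are
comparable to $n^{\lambda-d}$ and $n^{\mu-2}$. By hypothesis one of the two
ratios is unbounded, which proves the claim.

By the converse of H\"older's inequality, there is $c\in L_{\ell,r}$ supported
in $E$ with $cv\notin L_1$. Write $-v_t+\Delta v=D_ig_i+f$ with
$g_i,f\in L_{p,q}$, and suppose that $u$ is a solution. Then $cu\in L_1$ and
$(\partial_t-\Delta)(u-v)=cu$, so $u-v-H*(cu)$ is smooth in $\Omega_T$. As
$\lambda+\mu<2$, we have $H\in L_{\ell',r'}$, and hence
$u-v\in L_{\ell',r'}(E)$. Thus $cv=cu-c(u-v)\in L_1$, a contradiction.
\end{proof}

The second result concerns pairs that violate \eqref{c2}. It applies to
$p'=q'=d+2$ and $\ell=r=(d+2)/2$, which \cite[Condition 2.3.3]{KRW} also allows.

\begin{proposition}\label{nonunique}
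Let $T=1/2$, $s(p',q')=1$, $\lambda+\mu=2$, and $r>1$. Then there are
$c\in L_{\ell,r}$ and a nonzero $u\in W^{1,0}_{p,q}$ with $cu\in L_1$ that
satisfy \eqref{weak} with $g=0$ and $f=0$.
\end{proposition}

\begin{proof}
Let $\omega(t)=1/|\ln t|$, so that $\omega'=\omega^2/t$, and put
\[
h=\omega'(t)\,t^{-d/2}\chi_{\{|x|^2<t\}}\in L_1,\qquad u=H*h>0,\qquad c=h/u.
\]
Then $u_t-\Delta u=h=cu$ with zero initial data. For $|x|^2<t$, the part of the
convolution coming from times less than $t/2$ gives
$u\ge N^{-1}t^{-d/2}\omega(t/2)$. Since $\omega(t/2)\ge\omega(t)/2$, we get
$c\le Nt^{-1}\omega(t)\chi_{\{|x|^2<t\}}$, and so
\[
\|c(t)\|_{L_\ell}\le N\omega(t)\,t^{-1+\lambda/2}=N\omega(t)\,t^{-1/r}.
\]
Next split the convolution at time $t/2$ and apply Young's inequality in $x$,
with $h$ in $L_1$ for the earlier times and in $L_p$ for the later ones. This
gives
\[
\|u(t)\|_{W^1_p}\le N\omega(t)\,t^{-1/2-d/(2p')}=N\omega(t)\,t^{-1/q}.
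\]
Finally, $\int_0^{1/2}\omega(t)^\gamma\,dt/t<\infty$ for every $\gamma>1$, in
particular for $\gamma=r$ and $\gamma=q$.
\end{proof}

We make no claim about the other pairs that satisfy \eqref{c1} but not
\eqref{c2}. They lie on the line $\lambda+\mu=2$, and by Remark \ref{range} the
proof in \cite{KRW} does not reach them either.

\section{Appendix}\label{appendix}

Assumption \ref{dom} is verified for Reifenberg flat domains in
\cite[Section 5]{KRW} by integrating along curves, with separate interior and
boundary estimates; see also \cite[Section 3.2]{CDL}. Here we extend $u$ in $x$
and use the equation only on balls inside $\Omega$. The argument combines two
standard devices: weighted spatial means in the parabolic Poincar\'e inequality
\cite{Str}, and telescoping of averages \cite{HK}.

\begin{theorem}\label{embthm}
Assumption \ref{dom} holds if $\Omega$ has the following two properties.
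\begin{enumerate}[\rm(a)]
\item For each $p\in[1,\infty]$ there is a bounded linear extension operator
$W^1_p(\Omega)\to W^1_p(\mr^d)$.
\item There are $\kappa,R>0$ such that $\Omega\cap B_\rho(x)$ contains a ball of
radius $\kappa\rho$ whenever $x\in\Omega$ and $0<\rho\le R$.
\end{enumerate}
\end{theorem}

This covers $\mr^d$, half spaces, bounded Lipschitz domains, and bounded
Reifenberg flat domains with a small flatness constant. For the last class, (b)
is immediate from the definition, and (a), which is also used in \cite{KRW},
follows from \cite{Jo,KT}.

\begin{proof}
Case (i) is the Sobolev inequality for the extension of $u(t,\cdot)$. In case
(ii) we use the equation only in the following form: for
$\phi\in C_0^\infty(\Omega)$, the function $\bar u(t)=\int u\phi\,dx$ is
absolutely continuous, and
\begin{equation}\label{mean}
\bar u'(t)=\int\Big(\sum_kf_k\phi-g\cdot D\phi\Big)\,dx.
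\end{equation}
This property survives the even $2T$-periodic extension of $u$ in $t$, with odd
extensions of $g$ and $f_k$, and it survives mollification in $t$. By Fatou's
lemma we may therefore assume that $u$ is continuous from $\mr$ to
$W^1_p(\Omega)$. Extend each $u(t,\cdot)$ to $\mr^d$ by (a), and extend $g$ and
$f_k$ by zero. We may also assume $R^2\le T$.

Fix $(t,x)\in\Omega_T$. For $\rho\le R$, let
$Q_\rho=(t-\rho^2,t-\rho^2/8)\times B_\rho(x)$, and write $(h)_\rho$ for the
average of $h$ over $Q_\rho$. By (b) there is
$\phi\in C_0^\infty(\Omega\cap B_\rho(x))$ with $\int\phi=1$ and
$|\phi|+\rho|D\phi|\le N\rho^{-d}$. The Poincar\'e inequality in $B_\rho(x)$
gives $(|u-\bar u|)_\rho\le N\rho\,(|Du|)_\rho$, and \eqref{mean} bounds the
oscillation of $\bar u$ in $Q_\rho$. Together they yield
\begin{equation}\label{poincare}
\big(|u-(u)_\rho|\big)_\rho\le N\rho\,\big(|Du|+|g|\big)_\rho
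+N\rho^2\sum_k(|f_k|)_\rho.
\end{equation}
The set $Q_\rho\cap Q_{\rho/2}$ fills a fixed fraction of both cylinders. Hence
$|(u)_\rho-(u)_{\rho/2}|$ is bounded by a constant times the sum of the
left-hand sides of \eqref{poincare} for $\rho$ and $\rho/2$. Summing over
$\rho_j=2^{-j}R$ and using Lebesgue's differentiation theorem, we find that
almost everywhere in $\Omega_T$
\begin{equation}\label{pointwise}
|u|\le NJ_1\big(|u|+|Du|+|g|\big)+N\sum_kJ_2|f_k|,\qquad
J_\alpha h:=\sum_{j\ge0}\rho_j^\alpha\,(h)_{\rho_j}.
\end{equation}

Let $(\alpha,\tilde p,\tilde q)$ be $(1,p,q)$ or $(2,p_k,q_k)$, and put
$2\theta=\alpha-d/\tilde p+d/p_0$. Each $\tau>0$ lies in at most two of the
intervals $(\rho_j^2/8,\rho_j^2)$. So Young's inequality in $x$ gives
\[
\|J_\alpha h(t)\|_{L_{p_0}(\Omega)}
\le N\int_0^{R^2}\tau^{\theta-1}\|h(t-\tau)\|_{L_{\tilde p}(\mr^d)}\,d\tau.
\]
By (ii), $\theta\ge1/\tilde q-1/q_0\ge0$. If the first inequality is strict,
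this convolution maps $L_{\tilde q}$ to $L_{q_0}$ by Young's inequality in $t$.
If it is an equality, there are two possibilities. Either
$(\tilde q,q_0)=(1,\infty)$, and the kernel is bounded, or
$1<\tilde q<q_0<\infty$. In the latter case convolution with $|\tau|^{\theta-1}$
maps $L_{\tilde q}(\mr)$ to $L_{q_0}(\mr)$ by the Hardy--Littlewood--Sobolev
theorem \cite[Chapter V, Theorem 1]{St}. Taking $L_{p_0,q_0}$ norms in
\eqref{pointwise} now gives \eqref{emb}.
\end{proof}

\end{document}
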